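\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\v}{{\mathsf{v}}}
\newcommand{\e}{{\mathsf{e}}}

\title{The Ramsey density of complete bipartite graphs and hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{Ramsey density} $m^*(H,r)$ is the infimum of the maximal densities of graphs in which every $r$-coloring of the edges has a monochromatic copy of $H$. R\"odl and Ruci\'nski asked for its value in 1993, but it has been known only for cliques and a few trivial graphs. We determine $m^*(K_{a,b},r)$ exactly, together with the unique minimal extremal graph, for all $a,r\geq2$ and $b\geq2000a$. We also close the factor-two gap left by M\"utze and Peter for balanced complete bipartite graphs and for hypercubes, proving that $m^*(K_{a,a},r)=r(a-1)+1-r^{-\Theta(a)}$ and $m^*(Q_d,r)=(1+o(1))r(d-1)$. Some of the proofs involve allocations like those used by Christoph, Martinsson, Steiner, and Wigderson to resolve the Kohayakawa--Kreuter conjecture.

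MSC classifications: 05C55, 05D10 (primary), 05C70 (secondary).
\end{abstract}
\maketitle

\section{Introduction}
A graph $G$ is \emph{$r$-Ramsey} for a graph $H$ if its edges cannot be partitioned into $r$ graphs, none of which contains $H$. Much of graph Ramsey theory asks how small such a graph can be. Measuring size by vertices leads to Ramsey numbers, and measuring it by edges leads to size-Ramsey numbers. Here we allow $G$ to be arbitrarily large, and ask how \emph{sparse} it can be. A lower bound for this problem is a decomposition theorem, since it says that every sufficiently sparse graph splits into $r$ graphs avoiding $H$.

\subsection{Globally sparse Ramsey graphs}
Write $\v(J)$ and $\e(J)$ for the numbers of vertices and edges of a graph $J$. The \emph{maximal density} of $G$ and the \emph{Ramsey density} of $H$ are
\[
m(G)\coloneqq\max_{J\subseteq G,\ \v(J)\geq1}\frac{\e(J)}{\v(J)}
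\qquad\text{and}\qquad
m^*(H,r)\coloneqq\inf\{m(G):G\text{ is $r$-Ramsey for }H\}.
\]
The latter arose in the work of R\"odl and Ruci\'nski \cite{RR} on Ramsey properties of random graphs. The appearance of a fixed graph $G$ in a random graph is governed by $m(G)$, so they needed to know that Ramsey graphs cannot be too sparse. Their \emph{deterministic lemma} gives a bound that suffices for this purpose, and they asked what the truth is.

\begin{problem}[R\"odl--Ruci\'nski]\label{prob}
Determine $m^*(H,r)$.
\end{problem}

Kurek and Ruci\'nski \cite{KR} solved this for cliques, showing that the infimum is attained by a complete graph whose order is the Ramsey number. To our knowledge, the only other exact values are for trivial cases such as stars. For a $d$-regular graph $H$, every minimal Ramsey graph has minimum degree at least $r(d-1)+1$ (see Fox and Lin \cite{FL}), and hence $m^*(H,r)>r(d-1)/2$. The forest decomposition theorem of Nash-Williams \cite{NW} also gives a bound of about $rd/2$. The best results for bipartite graphs are due to M\"utze and Peter \cite{MP}.

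\begin{theorem}[M\"utze--Peter]\label{thm:MP}
Let $a,d,r\geq2$. Every $d$-regular bipartite graph $H$ satisfies $m^*(H,r)<r(d-1)+1$. If $b\geq(a-1)^2+1$, then
\[
r(a-1)-\tfrac12\leq m^*(K_{a,b},r)<r(a-1)+1.
\]
\end{theorem}

Thus the answer is known up to an additive constant for very unbalanced complete bipartite graphs. The lower bound works because such a graph is not a union of $a-1$ forests, which is far from true for $K_{a,a}$ when $a$ is large. For $K_{a,a}$ and for the hypercube $Q_d$, the upper and lower bounds left by \cite{MP} differ asymptotically by a factor of two.

\subsection{Our results}
Our main theorem solves Problem~\ref{prob} exactly for complete bipartite graphs, as soon as one side is larger than the other by a constant factor.

\begin{theorem}\label{thm:exact}
Let $a,r\geq2$ and $b\geq2000a$, and set $p=r(a-1)+1$ and $q=r(b-1)\binom pa+1$. Then
\[
m^*(K_{a,b},r)=\frac{pq}{p+q}.
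\]
This value is attained by $K_{p,q}$, and every Ramsey graph attaining it contains $K_{p,q}$.
\end{theorem}

This covers all but finitely many of the pairs $(a,b)$ in Theorem~\ref{thm:MP}, for every number of colors. In the remaining range we determine the answer up to an exponentially small error.

\begin{theorem}\label{thm:balanced}
There is a constant $a_0$ such that for all $r\geq2$ and $b\geq a\geq a_0$,
\[
r(a-1)+1-r^{-a/8}\leq m^*(K_{a,b},r)<r(a-1)+1.
\]
Moreover, $m^*(K_{a,a},r)\leq r(a-1)+1-r^{-3a}$.
\end{theorem}

Together, these theorems show that $m^*(K_{a,b},r)=r(a-1)+1-o(1)$ as $b\to\infty$, uniformly in $r\geq 2$ and $2\leq a\leq b$. We also close the gap for hypercubes, as part of a more general statement.

\begin{theorem}\label{thm:cube}
Let $d,r\geq2$, and let $H$ be a $d$-regular vertex-transitive bipartite graph, for example $Q_d$. Then $m^*(H,r)=(1+o(1))r(d-1)$ as $r+d\to\infty$, uniformly in $H$.
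\end{theorem}

Theorem~\ref{thm:cube} follows from two decomposition results in which bipartiteness plays no role. Recall that a graph is \emph{$k$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $k$.

\begin{theorem}\label{thm:regular}
Let $d,r\geq2$, let $H$ be a $d$-regular graph whose automorphism group has $t$ orbits on $V(H)$, and let $L=\lceil8\log_2d+2\sqrt{\log_2t}\,\rceil+12$. Every graph $G$ with $m(G)<r(d-L)$ can be edge-partitioned into $r$ graphs not containing $H$.
\end{theorem}

\begin{theorem}\label{thm:degenerate}
For every $\varepsilon>0$ there is $r_0$ such that the following holds for all integers $r\geq r_0$ and $k\geq1$. Every graph $G$ with $m(G)\leq(1-\varepsilon)rk$ can be edge-partitioned into $r$ graphs that are $k$-degenerate.
\end{theorem}

Section~\ref{sec:overview} contains the upper bounds, the deduction of Theorem~\ref{thm:cube}, and a sketch of the method. After some general lemmas in Section~\ref{sec:setup}, we prove Theorems~\ref{thm:balanced}, \ref{thm:regular} and~\ref{thm:degenerate} in Section~\ref{sec:approx}. Theorem~\ref{thm:exact} takes more work and occupies Sections~\ref{sec:technical} and~\ref{sec:exact}. Section~\ref{sec:conclusion} discusses what remains open.

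\section{Proof overview}\label{sec:overview}
\subsection{Upper bounds, and proof of Theorem~\ref{thm:cube} assuming Theorems~\ref{thm:regular} and~\ref{thm:degenerate}}
Our upper bounds for complete bipartite graphs come from a standard pigeonhole construction; compare \cite{MP}. Our contribution lies in the lower bounds.

\begin{lemma}\label{lem:upper}
Let $b\geq a\geq2$ and $r\geq2$, and define $p,q$ as in Theorem~\ref{thm:exact}. Then $K_{p,q}$ is $r$-Ramsey for $K_{a,b}$, and
\[
m(K_{p,q})=\frac{pq}{p+q}=p-\frac{p^2}{p+q}.
\]
\end{lemma}
\begin{proof}
In any $r$-coloring, each vertex on the side of size $q$ is joined in a single color to some $a$-subset of the other side. There are $r\binom pa$ choices of subset and color, so $b$ vertices make the same choice. The density formula holds because $xy/(x+y)$ increases in both variables.
\end{proof}

When $b=a$, we have $p+q\leq p^2\binom pa$ and $\binom pa\leq(er)^a\leq r^{3a}$. Hence Lemma~\ref{lem:upper} gives all the upper bounds in Theorems~\ref{thm:exact} and~\ref{thm:balanced}.

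\begin{proof}[Proof of Theorem~\ref{thm:cube}]
The upper bound is in Theorem~\ref{thm:MP}. Fix $\varepsilon>0$ and take $r_0$ from Theorem~\ref{thm:degenerate}. No $(d-1)$-degenerate graph contains $H$, so $m^*(H,r)\geq(1-\varepsilon)r(d-1)$ if $r\geq r_0$. If $r<r_0$ and $r+d$ is large, then $d$ is large, and the same bound follows from Theorem~\ref{thm:regular} with $t=1$.
\end{proof}

\subsection{Proof strategy}
Christoph, Martinsson, Steiner, and Wigderson \cite{CMSW} completed the proof of the Kohayakawa--Kreuter conjecture by proving an asymmetric version of the deterministic lemma. Their main tool is the following fractional form of the orientations of Hakimi \cite{Hakimi}.

\begin{definition}
An \emph{allocation} $\theta$ of $G$ splits each edge $uv$ into non-negative shares with $\theta(u,v)+\theta(v,u)=1$. The \emph{load} of $u$ is $\theta(u)\coloneqq\sum_{v\in N(u)}\theta(u,v)$.
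\end{definition}

The loads sum to $\e(G)$, so allocations turn density into a condition on single vertices. The method of \cite{CMSW} is to shift an allocation until it cannot be improved, to let each vertex decide the colors of the edges allocated to it, and to study the obstructions through the terminal components of an associated digraph.

Parts of our arguments resemble this method. In our setting, a vertex can distribute up to $r(a-1)$ edges among the colors without using any color $a$ times. Theorem~\ref{thm:balanced} rests on this observation. We find a set of vertices of moderate degree, each of which is allocated few enough edges leaving the set, and we let these vertices color at random. Theorems~\ref{thm:regular} and~\ref{thm:degenerate} follow the same pattern.

For Theorem~\ref{thm:exact} we must understand vertices of degree exactly $p=r(a-1)+1$. Each of them has to be joined in a single color to some $a$-set, and we think of it as allocated to that set. Shifting this second allocation along directed paths shows that, in a minimal Ramsey graph, these vertices lie in closed sets where every available $a$-set is full. This forces them to be numerous. We then construct an allocation of the edges in which only their neighbors can have load less than $p$. Comparing the two allocations gives the exact density.

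\section{Setup and general lemmas}\label{sec:setup}
\subsection{Allocating the edges that meet a sparse set}
The next lemma drives all our inductions. The idea of setting aside the few vertices of very large degree, and coloring the rest at random, was used by Kostochka and Stiebitz \cite{KS} to gain a factor of two for color-critical graphs.

\begin{lemma}\label{lem:piece}
Let $D\geq1$ be an integer, let $K>0$, and let $G$ be a graph with $\v(G)\geq1$ and $m(G)<D-2D^2/K$. Then there is a non-empty set $X\subseteq V(G)$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Every vertex of $X$ has degree at most $K$, and has at most $D-1$ neighbors outside $X$.
\item Each edge meeting $X$ can be allocated wholly to one of its endpoints in $X$, so that no vertex receives more than $D$ edges.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=\v(G)$, and let $f(Y)$ be the number of edges meeting a set $Y$. The set $X_0$ of vertices of degree at most $K$ has size at least $(1-2D/K)n$, so $f(X_0)\leq\e(G)<D|X_0|$. Let $X\subseteq X_0$ be minimal with $f(X)<D|X|$, and note that $X\neq\emptyset$.

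For every non-empty $Y\subseteq X$, minimality gives $f(X)-f(X\setminus Y)<D|Y|$. The left side counts the edges that meet $Y$ but not $X\setminus Y$. Taking $|Y|=1$ proves (a). The inequalities for all $Y$ give Hall's condition for (b).
\end{proof}

\subsection{The local lemma}
We use the Lov\'asz local lemma \cite[Chapter 5]{AS} in two forms. The symmetric form says that events of probability at most $\pi$, each mutually independent of all but $\Delta$ others, can be avoided simultaneously if $e\pi(\Delta+1)\leq1$. The other form is as follows.

\begin{lemma}\label{lem:LLL}
Consider finitely many events $E$, each with a non-empty \emph{support} $V_E\subseteq X$, such that $E$ is mutually independent of the events whose supports are disjoint from $V_E$. If
\[
\sum_{E:\,x\in V_E}2^{|V_E|}\Pr(E)\leq\frac12\qquad\text{for every }x\in X,
\]
then with positive probability none of the events occurs.
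\end{lemma}
\begin{proof}
Set $y_E=2^{|V_E|}\Pr(E)$. Then $\prod_{F:\,x\in V_F}(1-y_F)\geq1/2$ for every $x$, and therefore $\Pr(E)\leq y_E\prod_{F:\,V_F\cap V_E\neq\emptyset}(1-y_F)$. This implies the hypothesis of the general local lemma.
\end{proof}

\section{Proofs of Theorems~\ref{thm:balanced}, \ref{thm:regular} and~\ref{thm:degenerate}}\label{sec:approx}
All three proofs are by induction on $\v(G)$. We take $X$ from Lemma~\ref{lem:piece}, color the edges of $G-X$ by induction, and extend the coloring. An edge is \emph{inner} if it has two endpoints in $X$, and \emph{outer} if it has exactly one. A \emph{$c$-neighbor} is a neighbor along an edge of color $c$.

\begin{proof}[Proof of Theorem~\ref{thm:balanced}]
Let $p=r(a-1)+1$ and $K=r^{a/7}$. For large $a$ we have $2p^2/K\leq r^{-a/8}$. It therefore suffices to color every $G$ with $m(G)<p-2p^2/K$ without a monochromatic $K_{a,a}$. Take $X$ with $D=p$, and fix such a coloring of $G-X$.

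Give each inner edge a uniformly random color. For each $x\in X$, choose a uniformly random injection from the outer edges at $x$ to $[r]\times[a-1]$, and color by the first coordinate. All choices are independent. Any $\ell$ given outer edges at $x$ all receive a given color with probability at most $r^{-\ell}$. For $\ell=a-1$ this probability is exactly $1/\tau$, where $\tau=\binom{p-1}{a-1}\geq r^{a-1}$.

No vertex of $X$ has $a$ outer edges of one color, so any monochromatic $K_{a,a}$ meets $X$ on both sides. Consider disjoint non-empty sets $A,B\subseteq X$ of size at most $a$ that are completely joined in $G$. Let $E_{A,B}$ be the event that the sides of some monochromatic $K_{a,a}$ meet $X$ exactly in $A$ and $B$. Its support is $A\cup B$. Put $\eta=ar^{-a/2}<1$.

\begin{claim}
If $|A\cup B|=v$, then $\Pr(E_{A,B})\leq\eta^{v/3}$.
\end{claim}
\begin{proof}
Let $i=|A|$ and $k=|B|$, and write the sides of the copy as $A\cup A'$ and $B\cup B'$, where $A',B'$ lie outside $X$.

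Suppose that $v\geq3$, and fix a color $c$. The edges between $A$ and $B$ all get color $c$ with probability $r^{-ik}$. Once the outer edges at one vertex of $A$ are colored, there are at most $\binom{a-1}{a-k}\leq a^{k-1}$ candidates for $B'$. Each other vertex of $A$ is joined to a given candidate in color $c$ with probability at most $r^{-(a-k)}$. Arguing likewise for $A'$ and summing over $c$, we obtain
\[
\Pr(E_{A,B})\leq a^{v-2}r^{1-ik-(i-1)(a-k)-(k-1)(a-i)}=a^{v-2}r^{-a(v-2)+(i-1)(k-1)}.
\]
Since $(i-1)(k-1)\leq a(v-2)/2$, this is at most $\eta^{v-2}\leq\eta^{v/3}$.

Now let $A=\{x\}$ and $B=\{y\}$, and condition on the color $c$ of $xy$. We count the pairs of $(a-1)$-sets $A'\subseteq N(y)\setminus X$ and $B'\subseteq N(x)\setminus X$ that are completely joined in color $c$. If $B'$ is the entire common $c$-neighborhood of $A'$ in $N(x)\setminus X$, then $A'$ determines the pair. Otherwise this common neighborhood contains a further vertex $z$. The $a$-set $B'\cup\{z\}$ has at most $a-1$ common $c$-neighbors in $G-X$, so $(B',z)$ determines the pair. Hence there are at most $\tau+(p-1)\tau=p\tau$ pairs. Each is completed with probability $\tau^{-2}$, so $\Pr(E_{A,B})\leq p/\tau\leq ar^{2-a}\leq\eta$.
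\end{proof}

A vertex $x$ lies in the supports of at most $vK^{v-1}\leq(2K)^v$ events with $|A\cup B|=v$. Indeed, by symmetry $x\in A$, and we can choose $|B|$, then $B\subseteq N(x)$, and then the rest of $A$ among the neighbors of a vertex of $B$. The sum in Lemma~\ref{lem:LLL} is thus at most $\sum_{v\geq2}(4K\eta^{1/3})^v$. For large $a$ we have $4K\eta^{1/3}=4a^{1/3}r^{-a/42}\leq1/2$, so the coloring extends.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
We may assume that $L<d$. Take $X$ with $D=r(d-L)+1$ and $K=2r^2d^2$, noting that $2D^2/K\leq1$. At each vertex of $X$, color the outer edges using each color at most $d-L$ times. Color the inner edges independently and uniformly at random.

Call a subgraph of $G[X]$ \emph{dangerous} if it is isomorphic to a connected induced subgraph of $H$ of minimum degree at least $L$. A monochromatic copy of $H$ must meet $X$, and each component of its restriction to $X$ is dangerous. So it suffices to ensure that no dangerous subgraph is monochromatic.

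A dangerous subgraph has $v>L$ vertices and is monochromatic with probability at most $r^{1-Lv/2}$. At most $t(d^2K)^v$ such subgraphs on $v$ vertices contain a given $x\in X$. Indeed, up to automorphisms there are $t$ choices for the vertex of $H$ corresponding to $x$. At most $d^{2v}$ connected $v$-sets contain that vertex, since each is covered by a walk of length $2(v-1)$, and each has at most $K^v$ embeddings sending that vertex to $x$.

The choice of $L$ gives $2d^2Kr^{-L/2}\leq(2r)^{-1}2^{-\sqrt{\log_2t}}$. Hence the sum in Lemma~\ref{lem:LLL} is at most
\[
\sum_{v>L}tr\,(2r)^{-v}\,2^{-v\sqrt{\log_2t}}\leq\sum_{v\geq2}2^{-v}=\frac12.\qedhere
\]
\end{proof}

The random labeling in the next proof is in the spirit of the work of Alon, McDiarmid, and Reed \cite{AMR} on star arboricity.

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
Fix $s\geq2$ with $(s-1)/(s+2)>1-\varepsilon/2$. Put $\ell=k\lfloor r/(s+2)\rfloor$ and $D=(s-1)\ell$. If $r$ is large, then $\ell$ is large in terms of $s$, and $m(G)<D-1$. Splitting the backward edges at each vertex of a degeneracy ordering shows that a $(gk)$-degenerate graph is a union of $g$ graphs that are $k$-degenerate. It is therefore enough to color $G$ with $s+2$ colors so that each color class is $\ell$-degenerate.

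Take $X$ with $K=2D^2$, and direct each edge meeting $X$ away from the vertex to which Lemma~\ref{lem:piece}(b) allocates it. Give the vertices of $X$ independent uniform labels from $[s]$. By Hoeffding's inequality, a given vertex has more than $\ell$ out-neighbors in $X$ with a given label with probability at most $\exp(-2\ell/s^3)$. Each such event is mutually independent of all but $sDK$ others. By the symmetric local lemma, some labeling avoids them all.

The inner edges whose endpoints have equal labels form a graph of maximum out-degree at most $\ell$. This graph is $2\ell$-degenerate, so we can split it into two $\ell$-degenerate graphs, colored $s+1$ and $s+2$. Color every other inner edge by the label of its head. Since $D\leq s\ell$, we can now color the outer edges from $[s]$ so that each vertex of $X$ has at most $\ell$ outgoing edges of each color in $[s]$.

Colors $s+1$ and $s+2$ have no outer edges, so their classes are $\ell$-degenerate. In a color $c\in[s]$, the vertices of $X$ not labeled $c$ have no incoming edges, and hence have degree at most $\ell$. After deleting them, the same is true of the vertices labeled $c$. Deleting these leaves an $\ell$-degenerate subgraph of $G-X$, as required.
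\end{proof}

\section{Main technical lemmas for Theorem~\ref{thm:exact}}\label{sec:technical}
In this section and the next, $a,b,r,p,q$ are as in Theorem~\ref{thm:exact}. Set
\[
R\coloneqq r(b-1)\qquad\text{and}\qquad\tau\coloneqq\binom{p-1}{a-1}.
\]
Since $p\leq ra$ and $\binom pa\geq\binom p2\geq p^2/3$, we have
\begin{equation}\label{eq:parameters}
R\geq1999p,\qquad\frac{\tau R}{a}=\frac{q-1}{p},\qquad q-1\geq600p^3.
\end{equation}
An $r$-coloring is \emph{good} if it has no monochromatic $K_{a,b}$. Let $G$ be a minimal Ramsey graph, meaning that $G$ has no good coloring but all its proper subgraphs do. In particular, $G$ is connected.

\subsection{Low and high vertices}
Consider an edge $xy$ and a good coloring of $G-xy$. Giving $xy$ any color completes a monochromatic $K_{a,b}$. So in each color, $x$ has degree at least $a-1$, and the degrees of $x$ and $y$ sum to at least $a+b-2$. Therefore
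\begin{equation}\label{eq:degrees}
\deg(x)\geq p\qquad\text{and}\qquad\deg(x)+\deg(y)\geq R+p+1.
\end{equation}
Call a vertex \emph{low} if its degree is at most $2p$, and \emph{high} otherwise. By \eqref{eq:degrees}, every neighbor of a low vertex has degree more than $R-p$. In particular, the low vertices form an independent set. Define
\[
j(v)\coloneqq\deg(v)-p,\qquad\mu(v)\coloneqq\min\left\{1,\frac{j(v)}p\right\},\qquad\omega(x)\coloneqq\sum_{v\in N(x)}\mu(v).
\]

\begin{lemma}\label{lem:tidy}
If $u$ is low, then $G-u$ has a good coloring in which every low vertex $v\neq u$ has at least $a-1$ and at most $a+j(v)$ edges of each color.
\end{lemma}
\begin{proof}
Start with any good coloring of $G-u$. Every low $v\neq u$ retains its full degree in $G-u$. If $v$ has at most $a-2$ edges of color $c$, then it has at least $a$ edges of another color, and we recolor one of these with $c$. The coloring stays good, since $v$ still has fewer than $a$ edges of color $c$. No other low vertex is affected. Repeating this yields the lower bound. The upper bound follows because $\deg(v)-(r-1)(a-1)=a+j(v)$.
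\end{proof}
We call such a coloring \emph{tidy}.

\subsection{Shifting the vertices of degree $p$}
Let $W$ be the set of vertices of degree exactly $p$. Let $\mathcal P=\{N(u):u\in W\}$, let $U$ be the union of the members of $\mathcal P$, and let $\mathcal S$ be the family of all $a$-subsets of members of $\mathcal P$. All vertices of $U$ are high.

\begin{lemma}\label{lem:shift}
If $W\neq\emptyset$, then there is a function $\nu:\mathcal S\to\mathbb Z_{\geq0}$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $|W|\geq1+\sum_{S\in\mathcal S}\nu(S)$.
\item If $S\in\mathcal S$ contains a vertex $x$ with $\omega(x)=0$, then $\nu(S)=R$.
\item Every $x\in U$ lies in a set $P_x\in\mathcal P$ with $\sum_{S\in\mathcal S:\,x\in S\subseteq P_x}\nu(S)\geq\tau(R-4\omega(x))$.
\end{enumerate}
\end{lemma}
\begin{proof}
List $W$ as $u_1,u_2,\dots$, and fix a tidy coloring $\varphi_i$ of $G-u_i$ for each $i$. Under $\varphi_i$, every $v\in W\setminus\{u_i\}$ is joined in a single color $c$ to exactly one $a$-set $S$. We say that $v$ \emph{occupies} the pair $(S,c)$, and also that it occupies $S$. Define a digraph on $W$ with an arc from $v$ to $v'$ whenever $v'$ occupies a subset of $N(v)$. Let $F_i$ be the set of vertices reachable from $u_i$, including $u_i$ itself. Let $\mathcal S_i$ consist of the $a$-subsets of the sets $N(v)$ with $v\in F_i$.

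\begin{claim}\label{clm:full}
Under $\varphi_i$, every $S\in\mathcal S_i$ has exactly $b-1$ common $c$-neighbors for each color $c$.
\end{claim}
\begin{proof}
There are at most $b-1$, since $\varphi_i$ is good. Suppose that there are fewer, and take a directed path $u_i=v_0,v_1,\dots,v_k$ with $S\subseteq N(v_k)$. A vertex of $W$ can be made to occupy any $a$-subset of its neighborhood in any color, by dividing its other $(r-1)(a-1)$ edges equally among the other colors. As $W$ is independent, we can do this at all vertices of the path at once. Let each $v_h$ with $h<k$ take over the pair occupied by $v_{h+1}$, and let $v_k$ occupy $(S,c)$.

This colors all of $G$. The pair $(S,c)$ has gained one occupant, and the number of occupants of every other pair is unchanged. A vertex of $W$ has at most $a<b$ edges of each color, so the side of size $a$ of a monochromatic $K_{a,b}$ must avoid $W$. But every $a$-set avoiding $W$ still has at most $b-1$ common neighbors in each color. Thus $G$ has a good coloring, a contradiction.
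\end{proof}

For $S\in\mathcal S$, let $i(S)$ be the least $i$ with $S\in\mathcal S_i$. Let $O(S)$ be the set of vertices occupying $S$ under $\varphi_{i(S)}$, and put $\nu(S)=|O(S)|$.

If $v\in O(S)$, then $v\in F_{i(S)}$, since no arc leaves this set. Moreover, $v$ lies in no earlier $F_i$, since $S\subseteq N(v)$. Hence $v$ determines $i(S)$, and therefore determines $S$. The sets $O(S)$ are thus disjoint. None of them contains $u_1$, which lies in $F_1$ but occupies nothing under $\varphi_1$. This proves (a).

By Claim~\ref{clm:full}, exactly $R$ vertices are joined to $S$ in a single color under $\varphi_{i(S)}$, and $\nu(S)$ counts those in $W$. If $\omega(x)=0$, then $N(x)\subseteq W$. This proves (b).

For (c), take the least $i$ such that $x$ has a neighbor in $F_i$, and let $P_x$ be the neighborhood of such a neighbor. All $\tau$ sets $S\in\mathcal S$ with $x\in S\subseteq P_x$ have $i(S)=i$. It suffices to show that, under $\varphi_i$, each $v\in N(x)\setminus W$ is joined in a single color to at most $4\mu(v)\tau$ of them. This is trivial if $\mu(v)\geq1/4$. Otherwise $v$ is low and $1\leq j(v)<p/4<p-a$. By tidiness, the number of such sets is then at most
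\[
\binom{a-1+j(v)}{a-1}=\tau\prod_{h=1}^{a-1}\frac{j(v)+h}{p-a+h}\leq\tau\,\frac{j(v)+1}{p-a+1}\leq4\mu(v)\tau,
\]
where the last step uses $p-a+1\geq p/2$.
\end{proof}

\subsection{Poor vertices}
Call a vertex $x$ \emph{poor} if it is high, $x\notin U$, and $\omega(x)<4p$. In the final allocation, poor vertices will need larger shares of their edges. The next lemma shows that their neighbors can afford this.

\begin{lemma}\label{lem:poor}
A vertex $w$ with $j(w)<p/300$ has at most $3j(w)$ poor neighbors.
\end{lemma}
\begin{proof}
Write $j=j(w)$. If $j=0$, then $N(w)\subseteq U$ and we are done. Otherwise, suppose that $w$ has at least $3j+1\geq2(j+1)$ poor neighbors. We will extend a tidy coloring of $G-w$ to a good coloring of $G$.

Let $g=\min\{\lfloor r/2\rfloor,j+1\}$, and write $j+1=t_1+\dots+t_g$ with positive integers that are as equal as possible. Since $300j\leq p-1=r(a-1)$, we have
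\begin{equation}\label{eq:t}
t_i-1\leq\frac{j}{\lfloor r/2\rfloor}\leq\frac{3j}{r}\leq\frac{a-1}{100}.
\end{equation}

Say that a color $c$ is \emph{light} for $x$ if the sum of $\mu(v)$ over the $c$-neighbors $v$ of $x$ is at most $16a$. If $x$ is poor, then $\omega(x)<4ra$, so fewer than $r/4$ colors fail to be light for it. We greedily choose distinct colors $c_1,\dots,c_g$ and disjoint sets $Y_1,\dots,Y_g$ of poor neighbors of $w$, such that $|Y_i|=t_i$ and $c_i$ is light for every vertex of $Y_i$. At step $i$, more than $r/2$ colors and at least $2t_i$ poor neighbors are unused. By averaging, some unused color is light for at least half of these neighbors, so the choice is possible.

Exactly $r(a-1)$ neighbors of $w$ remain. From them we choose disjoint $(a-1)$-sets $B_1,\dots,B_g$ in turn.

\begin{claim}
We can choose $B_i$ so that every $a$-subset of $Y_i\cup B_i$ has at most $800a$ common $c_i$-neighbors in $G-w$.
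\end{claim}
\begin{proof}
Write $c=c_i$ and $t=t_i$. The number of available vertices is
\[
M=(r-i+1)(a-1)\geq(r/2+1)(a-1)\geq\max\{2(a-1),p/2\}.
\]
Choose $B_i$ uniformly at random among their $(a-1)$-subsets. Call $(x,v)$ a \emph{threat} if $x\in Y_i$, and $v$ is joined in color $c$ to $x$ and to at least $a-t$ vertices of $B_i$. Every $a$-subset of $Y_i\cup B_i$ contains some $x\in Y_i$, and each of its common $c$-neighbors forms a threat with $x$. So it suffices to ensure that each $x\in Y_i$ forms at most $800a$ threats.

Since $c$ is light for $x$, at most $128a$ of its $c$-neighbors have $\mu(v)>1/8$. Consider any other $c$-neighbor $v$ of $x$. It is low, and $j(v)\geq1$ because $x\notin U$. By tidiness, the proportion $\lambda$ of available vertices that are $c$-neighbors of $v$ satisfies
\[
\lambda\leq\frac{a-1+j(v)}M\leq\min\left\{\frac34,\ 2a\mu(v)\right\}.
\]
By \eqref{eq:t}, we have $\binom{a-1}{t-1}\leq(100e)^{(a-1)/100}\leq1.06^{a-1}$ and $a-t\geq0.99(a-1)$. Since $1.06\cdot(3/4)^{0.99}<0.8$, the probability that $(x,v)$ is a threat is at most
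\[
\binom{a-1}{a-t}\lambda^{a-t}\leq1.06^{a-1}\cdot2a\mu(v)\cdot\left(\frac34\right)^{a-t-1}\leq3a\cdot0.8^{a-1}\mu(v).
\]
We sum over these $v$ and over the $t\leq a$ vertices $x\in Y_i$. The expected number of threats with $\mu(v)\leq1/8$ is at most $48a^3\cdot0.8^{a-1}\leq672a$, because $a^2\cdot0.8^{a-1}\leq14$ for all $a$. Any outcome with at most $672a$ such threats proves the claim.
\end{proof}

Give the edges from $w$ to $Y_i\cup B_i$ color $c_i$, and divide the other $(r-g)(a-1)$ edges at $w$ equally among the other colors. Now $w$ has fewer than $b$ edges of each color. A monochromatic $K_{a,b}$ through $w$ would therefore give an $a$-subset of some $Y_i\cup B_i$ with $b-1>800a$ common $c_i$-neighbors in $G-w$. So the coloring is good, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:exact}}\label{sec:exact}
Every Ramsey graph contains a minimal one. By Lemma~\ref{lem:upper}, it is thus enough to prove that if our minimal graph $G$ is not $K_{p,q}$, then $\e(G)>\frac{pq}{p+q}\v(G)$. We assume from now on that $G\not\cong K_{p,q}$.

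\subsection{The allocation}
Define an allocation $\theta$ as follows. An edge between two high vertices is split equally. For an edge between a high vertex $x$ and a low vertex $v$, set
\[
\theta(x,v)\coloneqq
\begin{cases}
\mu(v)/4+1/6&\text{if $x$ is poor and }j(v)<p/300,\\
\mu(v)/4&\text{otherwise,}
\end{cases}
\]
and give the remaining share to $v$.

\begin{claim}\label{clm:loads}
Every high vertex $x$ has $\theta(x)\geq\omega(x)/4$, and every vertex outside $U$ has load at least $p$.
\end{claim}
\begin{proof}
The first statement is immediate from the definition. By Lemma~\ref{lem:poor}, the shares that a low vertex $v$ leaves to its neighbors total at most $2p\cdot\frac{j(v)}{4p}+\frac{3j(v)}6=j(v)$, so $\theta(v)\geq p$. A high vertex outside $U$ that is not poor has load at least $p$ by the first statement.

Finally, let $x$ be poor. If all its neighbors are high, then $\theta(x)=\deg(x)/2>p$. Otherwise $\deg(x)>R-p\geq1998p$. As $x$ receives at least $1/1200$ of each incident edge, again $\theta(x)>p$.
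\end{proof}

For $x\in U$, let $z(x)\coloneqq\max\{0,p-\theta(x)\}$, and let $Z\coloneqq\sum_{x\in U}z(x)$. Summing the loads gives
\begin{equation}\label{eq:edges}
\e(G)\geq p\,\v(G)-Z.
\end{equation}
If $W=\emptyset$, then $Z=0$ and we are done. So assume that $W\neq\emptyset$, and take $\nu$ and the sets $P_x$ from Lemma~\ref{lem:shift}.

\subsection{Comparing the two allocations}
For $x\in U$, put $\sigma(x)\coloneqq\frac1a\sum_{S\in\mathcal S:\,x\in S}\nu(S)$. By Lemma~\ref{lem:shift}(a),
\begin{equation}\label{eq:W}
|W|>\sum_{x\in U}\sigma(x).
\end{equation}
Call $x\in U$ \emph{pure} if $\omega(x)=0$ and $x$ lies in exactly one member of $\mathcal P$, and \emph{impure} otherwise. If $x$ is pure, then Lemma~\ref{lem:shift}(b) and \eqref{eq:parameters} give
\begin{equation}\label{eq:pure}
\sigma(x)=\frac{q-1}p\geq\frac q{p^2}z(x)-\frac1p.
\end{equation}

Every $P\in\mathcal P$ contains an impure vertex. Indeed, otherwise every neighbor of a vertex of $P$ has neighborhood exactly $P$, and so $G\cong K_{p,|W|}$ by connectivity. Parts (a) and (b) of Lemma~\ref{lem:shift} then give $|W|\geq q$, and minimality forces $G\cong K_{p,q}$.

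Call $P\in\mathcal P$ \emph{special} if it contains a pure vertex, and let $k(y)$ be the number of special sets containing $y$. The impure vertices make up for the loss in \eqref{eq:pure}.

\begin{claim}\label{clm:impure}
Every impure vertex $y$ satisfies $\sigma(y)\geq\frac q{p^2}z(y)+k(y)$.
\end{claim}
\begin{proof}
For each special $P$ containing $y$, choose an $a$-set $S_P\subseteq P$ that contains both $y$ and a pure vertex. The set $S_P$ lies in no other member of $\mathcal P$, and it contributes $R/a\geq3$ to $\sigma(y)$. This proves the claim if $z(y)=0$.

Suppose that $z(y)>0$, so that $z(y)\leq p-\omega(y)/4$ by Claim~\ref{clm:loads}. By Lemma~\ref{lem:shift}(c) and \eqref{eq:parameters}, the subsets of $P_y$ contribute at least
\[
\frac{q-1}{p^2}\left(p-\frac{4p}R\,\omega(y)\right)\geq\frac{q-1}{p^2}z(y)+\frac{q-1}{8p^2}\,\omega(y)
\]
to $\sigma(y)$. The sets $S_P$ with $P\neq P_y$ contribute at least $3\max\{0,k(y)-1\}$ more.

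If $\omega(y)>0$, then $\omega(y)\geq1/p$, so the last term in the display is at least $3$ by \eqref{eq:parameters}. If $\omega(y)=0$, then $y$ lies in a second member of $\mathcal P$, since it is impure. So some $S\in\mathcal S$ contains $y$ and is not a subset of $P_y$, and this set has $\nu(S)=R$. In this case the sets not contained in $P_y$ contribute at least $3\max\{1,k(y)-1\}$. In both cases
\[
\sigma(y)\geq\frac{q-1}{p^2}z(y)+k(y)+1,
\]
which implies the claim because $z(y)\leq p$.
\end{proof}

Each special set contains an impure vertex and fewer than $p$ pure ones. Hence the number of pure vertices is at most $p\sum_yk(y)$, where $y$ ranges over the impure vertices. Combining \eqref{eq:W}, \eqref{eq:pure} and Claim~\ref{clm:impure}, we obtain $|W|>qZ/p^2$. We also have $|U|\geq Z/p$, and $U$ is disjoint from $W$, so $\v(G)>(p+q)Z/p^2$. By \eqref{eq:edges},
\[
\e(G)>\left(p-\frac{p^2}{p+q}\right)\v(G)=\frac{pq}{p+q}\,\v(G).
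\]
This completes the proof of Theorem~\ref{thm:exact}.\qed

\section{Concluding remarks}\label{sec:conclusion}
We have not determined the exact value of $m^*(K_{a,b},r)$ when $a\leq b<2000a$. The constant $2000$ is not optimized, but our proof uses that the low vertices are independent, and \eqref{eq:degrees} no longer guarantees this when $b$ is close to $a$. Theorem~\ref{thm:balanced} suggests that the answer nevertheless stays the same.

\begin{conjecture}
The formula in Theorem~\ref{thm:exact} holds for all $r\geq2$ and $b\geq a$, provided that $a$ is sufficiently large.
\end{conjecture}

We know of no exception even for small $a$. In the smallest case, which remains open, the formula would say that $m^*(C_4,2)=21/10$, attained by $K_{3,7}$.

It would also be interesting to know whether vertex-transitivity can be dropped from Theorem~\ref{thm:cube}. By Theorem~\ref{thm:degenerate} it can when $r\to\infty$. For fixed $r$, Theorem~\ref{thm:regular} shows that $2^{o(d^2)}$ orbits are allowed, so any counterexample must have at least $2^{\Omega(d^2)}$ vertices.

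\end{document}
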